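\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage[margin=3cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}

\newcommand{\ep}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\one}{\mathbf 1}

\title{Stacked underdominant clines:\\ a short construction of the traveling front}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
At quasi-linkage equilibrium, two coincident underdominant clines obey a bistable reaction-diffusion equation with a quadratic gradient term. Alfaro, Griette, Roze and Sarels proved that a small advantage of one homozygote turns the standing cline into a traveling front, and computed its speed to first order. Their argument rests on Fredholm theory in weighted H\"older spaces. We give a short, self-contained proof of their theorem. Our unknown is the slope of the cline on the logit scale, viewed as a function of the allele frequency. The operator to be inverted is then multiplication by a positive function, the speed is a quotient of two integrals, and exponential decay is automatic. No relation between the selection and recombination rates is needed.

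\medskip

\noindent\underline{Keywords:} underdominance, stacked clines, bistable equation, traveling wave, first order reduction.

\medskip

\noindent\underline{AMS Subject Classifications:} 35C07 (Traveling wave solutions), 35B20 (Perturbations in context of PDEs), 92D10 (Genetics and epigenetics).
\end{abstract}

\section{Introduction}\label{s:intro}

Where two divergent populations meet, selection against their hybrids can balance dispersal and keep the transition between them narrow \cite{BartonHewitt}. The simplest mechanism is underdominance, in which the heterozygote is the least fit genotype. A single underdominant locus produces a cline in allele frequency, which is at rest if the two homozygotes are equally fit and moves otherwise \cite{Bazykin}, \cite{Barton79}. When several loci are involved, dispersal creates linkage disequilibrium and the clines attract one another \cite{Slatkin}. Barton \cite{Barton83} analyzed the resulting multilocus cline for equally fit homozygotes.

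Alfaro, Griette, Roze and Sarels \cite{AGRS} considered two stacked clines when one homozygote has a small advantage $\ep$ at each locus. Their main theorem \cite[Theorem 4.1]{AGRS} provides a branch of traveling fronts issued from the standing cline, continuous in an exponentially weighted H\"older space, together with the first order term of the speed. They construct the standing cline in the phase plane under the condition $S<4r$, where $S$ is the cost of heterozygosity and $r$ the recombination rate, and derive its asymptotics. They then show that the linearized operator is Fredholm, compute its index, its kernel and the kernel of its adjoint, and apply the Implicit Function Theorem on a complement of the kernel. This is a standard scheme for bistable fronts, see \cite[Section 4.1]{AHS}, and we know of no other proof of their theorem in the literature.

Two other classical routes are conceivable. Melnikov's method \cite[Section 4.5]{GH} would rely on the stable manifold theorem with parameters. Alternatively, a change of unknown of Cole--Hopf type removes the gradient term, so that existence could be quoted from Fife and McLeod \cite{FM}; the dependence on $\ep$ would then remain to be studied.

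The proof of Theorem \ref{thm:main} below uses none of these theories. We look for a profile satisfying $u'=-u(1-u)k(u)$, where $k$ is bounded and bounded away from zero on $(0,1)$. One integration turns the problem into
\[
k^2=k_0^2+\ep N(k),
\]
where $k_0\geq\sqrt S$ is explicit and $N$ is smooth for the supremum norm. At $\ep=0$ the derivative of this equation is multiplication by $2k_0$, so there is no spectral problem to solve. Beyond calculus, we need only the Cauchy--Lipschitz theorem with parameters and the Implicit Function Theorem. The argument works for all $S>0$ and $r>0$.

Several ingredients are borrowed. Taking the profile as the independent variable is classical \cite{FM}. It underlies the integral equation method of Gilding and Kersner \cite{GK}, and the singular first order problems used, for instance, in \cite{MMM} for continuous dependence and in \cite{BCM} for bistable reactions. The first integral of the standing cline goes back to \cite{Barton83}. It appears in \cite[Section 5]{AGRS}, with the integrating factor used here, where it serves to evaluate the speed once the front has been constructed. Our ansatz is modeled on the logistic cline of one locus \cite{Bazykin}, \cite{Barton79}, for which $k$ is constant, and adjusting the speed to meet a solvability condition is the usual Lyapunov--Schmidt device. What we add is the observation that, once the slope is divided by $u(1-u)$, the whole problem becomes a regular perturbation of $k^2=k_0^2$.

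\medskip

Section \ref{s:model} recalls the model and derives the equation for $k$. Section \ref{s:standing} solves it explicitly for $\ep=0$. The theorem is stated and proved in Section \ref{s:front}. Section \ref{s:speed} contains two complements on the speed, and Section \ref{s:conclusion} some closing comments.

\section{The mathematical model and its reduction}\label{s:model}

\subsection{The equation for stacked clines}

At each of two loci, the three genotypes have fitnesses $1+2\ep$, $1+\ep-S$ and $1$, and the loci recombine at rate $r$. Suppose that the favored alleles have the same frequency $u(t,x)$ at both loci. After a quasi-linkage equilibrium approximation and a rescaling of space, one obtains \cite[Section 2]{AGRS}
\[
u_t=u_{xx}+Sf(u)+\ep g(u)+\frac2r\big(S(2u-1)+\ep\big)u_x^2,
\]
where
\[
g(u):=u(1-u),\qquad f(u):=(2u-1)g(u).
\]
We take this equation as our starting point and fix $S>0$ and $r>0$ throughout. A front of speed $c$ is a $C^2$ solution of
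\begin{equation}\label{front}
\begin{cases}
u''+cu'+Sf(u)+\ep g(u)+\dfrac2r\big(S(2u-1)+\ep\big)(u')^2=0\quad\text{on }\R,\\[5pt]
u(-\infty)=1,\quad u(+\infty)=0.
\end{cases}
\end{equation}

\subsection{An equation for the slope}

Set
\[
\beta:=\frac{4S}{r},\qquad w(u):=e^{-\beta g(u)},
\]
so that $e^{-S/r}\le w\le1$ on $[0,1]$. Since $w'(u)=\beta(2u-1)w(u)$, every $C^2$ function $u=u(x)$ satisfies
\begin{equation}\label{factor}
\frac{\mathrm d}{\mathrm dx}\Big[w(u)(u')^2\Big]=2w(u)u'\Big[u''+\frac{2S}{r}(2u-1)(u')^2\Big].
\end{equation}
Let $X$ be the Banach algebra of bounded continuous real functions on $(0,1)$, with the supremum norm $\|\cdot\|$.

\begin{lemma}[From the slope to the front]\label{lem:slope}
Let $\ep,c\in\R$ and $\nu>0$. Assume that $k\in X\cap C^1(0,1)$ satisfies $k\ge\nu$ and
\begin{equation}\label{slope}
\big(wg^2k^2\big)'=-2Swf+2wg\Big[ck-\ep\Big(1+\frac2r\,gk^2\Big)\Big]\quad\text{on }(0,1).
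\end{equation}
Then the solution of
\begin{equation}\label{profile}
U'=-g(U)k(U),\qquad U(0)=\tfrac12,
\end{equation}
is defined on $\R$, has $0<U<1$ and $U'<0$, and solves \eqref{front}. Moreover, for all $x\in\R$,
\begin{equation}\label{tails}
g(U(x))\le\big|U(x)-\one_{x<0}\big|\le e^{-\nu|x|},\qquad |U'(x)|\le\|k\|e^{-\nu|x|}.
\end{equation}
\end{lemma}

\begin{proof}
The logit $y:=\ln\frac{U}{1-U}$ satisfies $y(0)=0$ and $y'=-k(U)\in[-\|k\|,-\nu]$. Thus $U$ cannot approach $0$ or $1$ at a finite $x$, and is globally defined. We have $U\le e^{y}\le e^{-\nu x}$ for $x\ge0$, and $1-U\le e^{-y}\le e^{\nu x}$ for $x\le0$. As $g(U)\le\min(U,1-U)$, this gives \eqref{tails} and the limits at $\pm\infty$.

Next, differentiate $w(U)(U')^2=(wg^2k^2)(U)$ using \eqref{factor} and \eqref{slope}, and divide by $2w(U)U'\ne0$. Since $(gk)(U)=-U'$, the result is
\[
U''+\frac{2S}{r}(2U-1)(U')^2=-Sf(U)-cU'-\ep\Big(g(U)+\frac2r(U')^2\Big),
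\]
which is the equation in \eqref{front}.
\end{proof}

\section{Clines at rest ($\ep=0$)}\label{s:standing}

For $\ep=c=0$, equation \eqref{slope} is solved by a quadrature. The function
\[
Q(u):=2S\int_0^{g(u)}se^{-\beta s}\dd s,\qquad u\in\R,
\]
satisfies $Q(0)=0$ and $Q'=-2Swf$. Define $k_0>0$ on $(0,1)$ by $wg^2k_0^2=Q$. The substitution $s=\theta g(u)$ gives
\begin{equation}\label{k0}
k_0^2=2S\int_0^1\theta e^{\beta(1-\theta)g}\dd\theta,\qquad\text{so that}\qquad S\le k_0^2\le Se^{S/r}.
\end{equation}

\begin{proposition}[The standing cline]\label{prop:standing}
For $\ep=c=0$, problem \eqref{front} has exactly one solution $u_0$ with $u_0(0)=\frac12$. It is the solution of \eqref{profile} with $k=k_0$.
\end{proposition}

\begin{proof}
Existence follows from Lemma \ref{lem:slope}. Let $v$ be any solution with $v(0)=\frac12$. By \eqref{factor}, $w(v)(v')^2-Q(v)$ is constant. The mean value theorem gives points $x_n\in(n,n+1)$ with $v'(x_n)=v(n+1)-v(n)\to0$, so the constant is zero. Hence $v'(0)=\pm u_0'(0)$. The differential equation is invariant under $x\mapsto-x$, so the Cauchy--Lipschitz theorem gives $v=u_0$ or $v=u_0(-\,\cdot)$. The limits at infinity exclude the latter.
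\end{proof}

In particular, $u_0$ is the standing wave of \cite{AGRS} when $S<4r$.

\section{Clines in motion ($0<\ep\ll1$)}\label{s:front}

Let $\mathcal F(\ep,c,h)$ be the left-hand side of the differential equation in \eqref{front}, evaluated at $u=u_0+h$. In view of the equation for $u_0$, this is the map $\mathcal F$ of \cite[Section 4]{AGRS}. For $0<\alpha<1$ and $\mu\ge0$, let $C^{2,\alpha}_\mu(\R)$ be the space of $h\in C^2(\R)$ for which
\[
\|h\|_{C^{2,\alpha}_\mu(\R)}:=\|\rho h\|_{C^{2,\alpha}(\R)}<+\infty,\qquad\rho(x):=e^{\mu\sqrt{1+x^2}}.
\]
The following is \cite[Theorem 4.1]{AGRS}, without the restriction $S<4r$.

\begin{thm}[Traveling fronts for small $\ep$]\label{thm:main}
Let $0<\alpha<1$ and $0\le\mu<\sqrt S$. There are $\ep_0>0$ and a continuous map
\[
[0,\ep_0]\ni\ep\mapsto(c_\ep,h_\ep)\in\R\times C^{2,\alpha}_\mu(\R),\qquad(c_0,h_0)=(0,0),
\]
such that, for all $\ep\in[0,\ep_0]$,
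\begin{equation}\label{phase}
\mathcal F(\ep,c_\ep,h_\ep)=0\qquad\text{and}\qquad\int_\R h_\ep u_0'=0.
\end{equation}
The profile $u_0+h_\ep$ decreases from $1$ to $0$, and $c_\ep=c_*\ep+o(\ep)$ as $\ep\to0$, where
\begin{equation}\label{speed}
c_*:=\frac{\displaystyle-\int_\R\Big(g(u_0)+\frac2r(u_0')^2\Big)u_0'\,e^{\frac{4S}{r}(u_0^2-u_0)}}{\displaystyle\int_\R(u_0')^2e^{\frac{4S}{r}(u_0^2-u_0)}}>0.
\end{equation}
\end{thm}

We solve \eqref{slope} for small $\ep$ in subsection \ref{ss:slope}. In subsection \ref{ss:proof} we translate the resulting profiles and check their continuity in the weighted norm.

\subsection{Solving the slope equation}\label{ss:slope}

To integrate \eqref{slope} we must divide by $g^2$, which vanishes at both ends of $(0,1)$. This is harmless on the closed subspace
\[
X_0:=\Big\{\phi\in X:\ \int_0^1wg\phi=0\Big\}.
\]

\begin{lemma}[Division by $g^2$]\label{lem:H}
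The formula
\[
(H\phi)(u):=\frac{2}{w(u)g(u)^2}\int_0^uwg\phi
\]
defines a bounded linear operator $H:X_0\to X$.
\end{lemma}

\begin{proof}
For $\phi\in X_0$ we have $\int_0^uwg\phi=-\int_u^1wg\phi$. Since $w(s)g(s)\le\min(s,1-s)$, it follows that
\[
\Big|\int_0^uwg\phi\Big|\le\tfrac12\min(u,1-u)^2\|\phi\|\le2g(u)^2\|\phi\|.
\]
Hence $\|H\phi\|\le4e^{S/r}\|\phi\|$.
\end{proof}

On the open set $\Omega:=\{k\in X:\inf k>0\}$, define
\begin{equation}\label{gamma}
\gamma(k):=\frac{\int_0^1wg\big(1+\frac2rgk^2\big)}{\int_0^1wgk},\qquad\Phi(k):=\gamma(k)k-\Big(1+\frac2r\,gk^2\Big).
\end{equation}
The number $\gamma(k)>0$ is chosen so that $\Phi(k)\in X_0$. Both maps are built from products, bounded linear maps and division by a positive scalar. They are therefore $C^\infty$ on $\Omega$, with values in $\R$ and $X_0$ respectively.

\begin{lemma}[The perturbed slope]\label{lem:k}
There are $\ep_1>0$ and a $C^\infty$ map $(-\ep_1,\ep_1)\ni\ep\mapsto k_\ep\in\Omega$, equal to $k_0$ at $\ep=0$, such that $k_\ep\in C^1(0,1)$ solves \eqref{slope} with
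\begin{equation}\label{exact}
c=c_\ep:=\ep\,\gamma(k_\ep).
\end{equation}
\end{lemma}

\begin{proof}
Consider the $C^\infty$ map $G:\R\times\Omega\to X$ given by
\[
G(\ep,k):=k^2-k_0^2-\ep H\Phi(k).
\]
We have $G(0,k_0)=0$, and $\partial_kG(0,k_0)$ is multiplication by $2k_0$, which is invertible on $X$ by \eqref{k0}. Theorem \ref{thm:IFT} provides a $C^\infty$ branch $k_\ep$ through $k_0$ with $G(\ep,k_\ep)=0$. Multiplied by $wg^2$, this equation reads
\[
\big(wg^2k_\ep^2\big)(u)=Q(u)+2\ep\int_0^uwg\,\Phi(k_\ep).
\]
Thus the positive function $k_\ep$ is $C^1$ on $(0,1)$, and differentiation gives \eqref{slope}.
\end{proof}

\subsection{Construction of the fronts}\label{ss:proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Fix $\nu\in(\mu,\sqrt S)$. Since $k_0\ge\sqrt S$, there is $\ep_0\in(0,\ep_1)$ such that $k_\ep\ge\nu$ for all $\ep\in J:=[0,\ep_0]$. Lemma \ref{lem:slope}, applied to $k_\ep$, gives a decreasing front $U_\ep$ of speed $c_\ep$, with $U_0=u_0$. Below, $C$ denotes constants independent of $(\ep,x)\in J\times\R$.

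\medskip

\noindent{\bf 1. The profiles.} The coefficients of the second order equation in \eqref{front} and the Cauchy data $U_\ep(0)=\frac12$, $U_\ep'(0)=-\frac14k_\ep(\frac12)$ are continuous in $\ep$. Hence $U_\ep(x)$ and $U_\ep'(x)$ are continuous in $(\ep,x)$. By the equation and its derivative, so are $U_\ep''(x)$ and $U_\ep'''(x)$. As $U_\ep$ and $U_\ep'$ are uniformly bounded, the same two relations give $|U_\ep''|\le C(g(U_\ep)+|U_\ep'|)$ and $|U_\ep'''|\le C(|U_\ep'|+|U_\ep''|)$. With \eqref{tails}, we obtain
\begin{equation}\label{decay}
\big|U_\ep(x)-\one_{x<0}\big|+\sum_{j=1}^3\big|U_\ep^{(j)}(x)\big|\le Ce^{-\nu|x|}.
\end{equation}

\noindent{\bf 2. The translation.} The function
\[
I(\ep,\tau):=\int_\R\big(U_\ep(x+\tau)-u_0(x)\big)u_0'(x)\dd x
\]
is strictly increasing in $\tau$, because $U_\ep'<0$ and $u_0'<0$. By dominated convergence, it is continuous on $J\times\R$ and tends to $\pm\frac12$ as $\tau\to\pm\infty$. So $I(\ep,\cdot)$ has a unique zero $\tau_\ep$, and $\tau_0=0$. For each $\delta>0$, the inequalities $I(\ep',\tau_\ep-\delta)<0<I(\ep',\tau_\ep+\delta)$ hold for $\ep'$ near $\ep$. Thus $\ep\mapsto\tau_\ep$ is continuous, hence bounded, on $J$. The function
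\[
h_\ep:=U_\ep(\cdot+\tau_\ep)-u_0
\]
satisfies \eqref{phase}, and $h_0=0$.

\medskip

\noindent{\bf 3. The weighted norm.} Let $0\le j\le3$. By \eqref{decay} and the boundedness of $\tau_\ep$, we have $|h_\ep^{(j)}(x)|\le Ce^{-\nu|x|}$. Also $|\rho^{(j)}(x)|\le Ce^{\mu|x|}$. Therefore $(\rho h_\ep)^{(j)}(x)$ is continuous on $J\times\R$ and bounded by $Ce^{-(\nu-\mu)|x|}$, and so it is uniformly continuous on $J\times\R$. It follows that $\ep\mapsto\rho h_\ep$ is continuous with values in $C^3_b(\R)$, a space that embeds continuously in $C^{2,\alpha}(\R)$.

\medskip

\noindent{\bf 4. The speed.} By \eqref{exact}, $c_\ep=\gamma(k_0)\ep+o(\ep)$. In the two integrals defining $\gamma(k_0)$, substitute $u=u_0(x)$ and use $(gk_0)(u_0)=-u_0'$. They become the numerator and the denominator of \eqref{speed}. Hence $c_*=\gamma(k_0)>0$, which completes the proof.
\end{proof}

\section{The speed of the front}\label{s:speed}

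Formula \eqref{exact} has two further consequences, which are not needed for Theorem \ref{thm:main}. Recall that a single cline, governed by $u_t=u_{xx}+Sf(u)+\ep g(u)$, has speed $\ep/\sqrt S$ \cite{Barton79}. In \cite[Section 5]{AGRS}, the conclusion that stacked clines are faster is drawn from an expansion in $S/r$, limiting cases and simulations. At first order in $\ep$, it holds for all values of the parameters.

\begin{proposition}[Remainder and lower bound]\label{prop:speed}
For all $S>0$ and $r>0$, we have $c_\ep=c_*\ep+O(\ep^3)$ and $c_*>1/\sqrt S$.
\end{proposition}

\begin{proof}
Write $\check k(u):=k(1-u)$. The functions $g$, $w$ and $k_0$ are invariant under this reflection, and $H\check\phi=-(H\phi)\check{\ }$ for $\phi\in X_0$. Hence $\gamma(\check k)=\gamma(k)$ and $G(-\ep,\check k)=G(\ep,k)\check{\ }$. The uniqueness in Theorem \ref{thm:IFT} gives $k_{-\ep}=\check k_\ep$ for small $\ep$. The smooth function $\ep\mapsto\gamma(k_\ep)$ is therefore even near $0$, which proves the first claim.

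Set $z:=\beta g(u)$. Computing $Q$ gives $g^2k_0^2=2S\beta^{-2}(e^z-1-z)$, and then $g+\frac2rg^2k_0^2=\beta^{-1}(e^z-1)$. We recover the expression of \cite[Section 5]{AGRS} in the form
\[
c_*=\frac1{\sqrt S}\,\frac{\int_0^1e^{-z}(e^z-1)\dd u}{\int_0^1e^{-z}\sqrt{2(e^z-1-z)}\dd u}.
\]
The function $(e^z-1)^2-2(e^z-1-z)$ vanishes at $z=0$ and has derivative $2(e^z-1)^2$. It is thus positive for $z>0$, so the quotient of the two integrals exceeds $1$.
\end{proof}

\section{Conclusion and perspectives}\label{s:conclusion}

Each step of the linear theory in \cite{AGRS} has an elementary counterpart here. The kernel, which comes from translations, disappears because $k$ does not depend on the position of the front. The cokernel becomes the single condition defining $X_0$, which the choice of $\gamma$ enforces. The estimates at infinity reduce to the inequality $k\ge\nu$.

The reduction uses the fact that the problem is scalar. It does not cover two clines with distinct profiles, nor the full system in which linkage disequilibrium is a separate unknown. We have also left aside stability, which is studied for the standing cline in \cite[Section 3.2]{AGRS}.

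\appendix

\section{A standard tool}

We use the Implicit Function Theorem in the following form, see \cite[Theorem 4.B]{Zeidler}.

\begin{thm}[Implicit Function Theorem]\label{thm:IFT}
Let $\Omega$ be an open subset of a Banach space $X$, and let $G:\R\times\Omega\to X$ be of class $C^\infty$. Assume that $G(0,k_0)=0$ and that $\partial_kG(0,k_0):X\to X$ is bijective. Then there are $\ep_1>0$ and a neighborhood $V\subset\Omega$ of $k_0$ such that, for $|\ep|<\ep_1$, the equation $G(\ep,k)=0$ has exactly one solution $k_\ep$ in $V$. The map $\ep\mapsto k_\ep$ is of class $C^\infty$.
\end{thm}

\end{document}
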